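# Deciding Termination of Simple Randomized Loops Beyond Diagonalizable Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study loops with a linear guard whose body applies one of two commuting linear updates, chosen by a biased coin. Meyer and Giesl proved that universal positive almost sure termination (UPAST) is decidable if both update matrices are diagonalizable. We prove that UPAST is decidable as soon as one matrix has no Jordan block of size greater than two, with no condition on the Jordan form of the other. For arbitrary commuting matrices, we prove that universal almost sure termination (UAST) is decidable, and we characterize UPAST exactly. This yields a procedure that detects every violation of UPAST and that can only fail to halt if an algebraic curve is tangent to one explicit transcendental curve. All results hold over the naturals, the integers, the rationals, and the algebraic reals.

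## 1 Introduction

A randomized program satisfies UAST if it stops with probability 1 on every input. It satisfies UPAST if its expected runtime is finite on every input. We investigate both properties for loops

$$\texttt{while } \mathbf C x>0:\quad x\leftarrow \mathbf A x\ \oplus_p\ \mathbf B x \tag{1}$$

with commuting matrices $\mathbf A,\mathbf B$. Each iteration applies $\mathbf A$ with probability $p$ and $\mathbf B$ otherwise. The variables range over a semiring $\mathcal S\in\{\mathbb N,\mathbb Z,\mathbb Q_{\ge0},\mathbb Q,\mathbb A_{\ge0},\mathbb A\}$, where $\mathbb A$ is the field of algebraic reals.

*Our Contribution:* Meyer and Giesl [12] decide UPAST for (1) when both matrices are diagonalizable. This assumption excludes even a counter that is incremented in each iteration. Our main result, Thm. 24, has three parts.

- UAST is decidable for all commuting $\mathbf A,\mathbf B$. This problem is left as future work in [12], even for diagonalizable matrices.
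- UPAST is decidable if at least one of $\mathbf A,\mathbf B$ has no Jordan block of size greater than 2. In the negative case, an eventually non-terminating input can be computed. This strictly contains the main theorem of [12].
- For all commuting $\mathbf A,\mathbf B$, there is a sound procedure for UPAST that halts on every loop violating UPAST. It also halts on every other loop that is not *tangential* (Def. 22).

The third part falls short of a decision procedure: we know of no tangential loop, but we cannot prove that none exists. Ex. 26 shows that blocks of size 3 in both matrices force every decision procedure to compare algebraic curves with the transcendental curve in question.

*Related Work:* Termination of deterministic linear and affine loops is decidable by work of Tiwari [14], Braverman [4], and Hosseini et al. [10]. Karimov et al. [11] recently settled linear constraint loops over the reals. Dong [6] treats commuting updates with a closed cone as guard, and asks whether some non-zero input survives *all* choices of updates. Randomized loops are different, since an infinite expected runtime is compatible with termination of almost every run. Constant probability programs [9] and polynomial random walks [15] are other classes with dedicated methods. The closest work is [12]. From it we take the grouping of terms by growth rate and the ideas of safe regions and of boosting an input.

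Jordan blocks lead to random walks between square-root boundaries. The threshold in Ex. 14 is due to Blackwell and Freedman [3], and the use of a Hermite-type differential equation for such boundaries goes back to Breiman [5] and Shepp [13]. We prove the estimates that we need. Our Lemma 7 is in the spirit of the local-global positivity theorem of Einsiedler et al. [7] used in [6], and its proof uses a fixed-point argument of Krein–Rutman type.

*Outline of our Approach:* Sect. 2 represents an execution by its length $t$ and its normalized deviation $s$ from the expected execution. Sect. 3 studies the values of a constraint near one execution. It identifies the local patterns that cannot be made positive by replacing $x$ with $Q(\mathbf A,\mathbf B)x$, for a polynomial $Q$ with natural coefficients.

Sect. 4 shows that these patterns occur along whole curves $s\approx z\sqrt t$, which act as barriers, and that the possible values $z$ depend semialgebraically on the input. Sect. 5 proves that the loop can survive between barriers. Hence UAST fails iff some input has no barrier, and UPAST fails iff the barriers of some input leave a sufficiently wide gap. Sect. 6 turns these criteria into algorithms. The lemmas are proved in full in App. A–E.

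## 2 Programs & Termination

**Definition 1 (Loops).** A *loop* over $\mathcal S$ is a program (1) with $\mathbf A,\mathbf B\in\mathcal S^{n\times n}$, $\mathbf{AB}=\mathbf{BA}$, $\mathbf C\in\mathbb A^{m\times n}$, and $p\in\mathbb A\cap(0,1)$.

The cases $p\in\{0,1\}$ can be expressed by taking $\mathbf A=\mathbf B$. Since the updates commute, the state depends only on the *position* $N=(a,b)\in\mathbb N^2$, which counts the applications of $\mathbf A$ and $\mathbf B$. We also use the coordinates

$$t=a+b,\qquad s=\frac{a-pt}{\sigma},\qquad u=\frac{s}{\sqrt t},\qquad\text{where }\sigma=\sqrt{p(1-p)}.$$

Let $N_t$ be the random position after $t$ coin tosses. The increments of $s$ are independent, have mean 0 and variance 1, and are bounded by $1/\sigma$.

**Definition 2 (Runtime).** For $x\in\mathbb R^n$ and $1\le c\le m$, let $f_{c,x}(N)=(\mathbf C\mathbf A^a\mathbf B^bx)_c$. A position $N$ is *safe* for $x$ if $f_{c,x}(N)>0$ for all $c$. The *runtime* is $T_x=\min\{t\mid N_t\text{ is not safe}\}$, with $\min\emptyset=\infty$. An input $x$ is *non-terminating* if $\mathbb E(T_x)=\infty$, and *eventually non-terminating* if some $\mathbf A^a\mathbf B^bx$ is non-terminating.

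Let $\mathcal X$ be the set of pairs $\chi=(\lambda,\mu)$ of non-zero eigenvalues of $\mathbf A$ and $\mathbf B$ that have a common eigenvector. We write $\chi^N=\lambda^a\mu^b$ and $|\chi|=(|\lambda|,|\mu|)$.

**Lemma 3 (Closed Forms).** *For $a,b\ge n$ we have*

$$f_{c,x}(N)=\sum_{\chi\in\mathcal X}\chi^NP_\chi(N).\tag{2}$$

*The $P_\chi$ are polynomials of degree less than $n$ with $P_{\bar\chi}=\overline{P_\chi}$. Their coefficients are computable linear forms in $x$ with algebraic coefficients. If the Jordan blocks of $\mathbf A$ have size at most 2, then each $P_\chi$ has degree at most 1 in $a$, and likewise for $\mathbf B$ and $b$.*

All later arguments concern positions with $a,b\ge n$, so we identify $f_{c,x}$ with the right-hand side of (2). We set $P_\chi=0$ for $\chi\notin\mathcal X$. Note that

$$|\chi^N|=e^{\delta_\chi t+\theta_\chi s},\qquad \delta_\chi=p\log|\lambda|+(1-p)\log|\mu|,\qquad \theta_\chi=\sigma\log|\lambda/\mu|.$$

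The pair $(\delta_\chi,\theta_\chi)$ determines $|\chi|$. Whether $\delta_\chi<\delta_{\chi'}$ is decidable, as derived in [12] from the Gelfond–Schneider theorem.

**Example 4.** Let $p=\frac12$, so that $s=a-b$. Consider the commuting updates

$$(x_1,x_2,x_3,x_4)\leftarrow(x_1,\ x_2\pm x_1,\ x_3\pm2x_2+x_1,\ x_4+x_1),$$

with $+$ for $\mathbf A$ and $-$ for $\mathbf B$. Both have a Jordan block of size 3. Take the guard $x_1>0\wedge\xi x_4-x_3>0$ for some algebraic $\xi>0$. The second constraint has the value $x_1(\xi t-s^2)-2x_2s+\xi x_4-x_3$.

We use the following standard facts on semialgebraic sets [1]. Quantifier elimination and cell decomposition are effective over $\mathbb A$, and semialgebraic choice and curve selection hold. A semialgebraic function of $t$ is either eventually zero or asymptotic to $Ct^r$ with $C\ne0$, and then its derivative is $O(t^{r-1})$.

## 3 On Views and Boosting

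Let $\mathcal E$ be the finite-dimensional space of real-valued functions $g(w)=\sum_{\chi\in\mathcal X}\chi^wP^g_\chi(w)$ on $\mathbb Z^2$, with polynomials $P^g_\chi$ of degree less than $n$. This representation is unique. Let $\|g\|$ be the sum of the absolute values of all coefficients of all $P^g_\chi$. Shifts act invertibly on $\mathcal E$.

**Definition 5 (Views and Bad Functions).** The *view* of $g\ne0$ at $N\in\mathbb Z^2$ is $g^{[N]}=g(N+\cdot)/\|g(N+\cdot)\|$. A function $g\in\mathcal E$ is *pure* with modulus $\rho\in\mathbb R_{>0}^2$ if all $P_\chi^g$ are constant and $P^g_\chi=0$ for $|\chi|\neq\rho$. Its *mean* is then the real number $P_\rho^g$. A function is *bad* if it is pure, has norm 1, and has mean at most 0.

The first lemma is a variant of [4, Lemma 4] and of its two-dimensional version in [12].

**Lemma 6 (Bad Functions Become Negative).** *There are $\varepsilon_1>0$ and $L\ge1$ such that every $g\in\mathcal E$ within distance $\varepsilon_1$ of a bad function satisfies $g(w)<0$ for some $w\in\{0,\dots,L\}^2$.*

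Conversely, bad functions are the only obstruction to positivity. For $Q=\sum_wQ_wX_1^{w_1}X_2^{w_2}$ and $y=Q(\mathbf A,\mathbf B)x$, we have $f_{c,y}(N)=\sum_wQ_wf_{c,x}(N+w)$. If $Q$ has natural coefficients, then $x\in\mathcal S^n$ implies $y\in\mathcal S^n$.

**Lemma 7 (Boosting).** *Let $\Omega$ be a non-empty compact subset of the unit sphere of $\mathcal E$ that is invariant under all maps $g\mapsto g^{[w]}$, $w\in\mathbb Z^2$. If $\Omega$ contains no bad function, then there is a $Q\in\mathbb N[X_1,X_2]$ with $\sum_wQ_wg(w)>0$ for all $g\in\Omega$.*

The idea is that otherwise some average of functions from $\Omega$ is non-positive on $\mathbb N^2$. A fixed-point theorem lets us choose an average that is merely rescaled by shifts. Such an average involves only pure functions, and one of them must be bad.

## 4 Barriers

We now determine where the views of $f=f_{c,x}\ne0$ are nearly bad. Let $\eta=1/(8n)$. We distinguish the *outer zones* $\kappa s\ge t^\eta$, for $\kappa\in\{+1,-1\}$, from the *inner zone* $|s|\le t^\eta$.

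**Definition 8 (Groups).** Call $\chi$ *leading* if $P_\chi\ne0$ and $\delta_\chi$ is maximal subject to this condition. Let $\Theta$ be the set of values $\theta_\chi$ of leading pairs. For $\theta\in\Theta$, the *group* $\mathfrak D_\theta$ consists of the leading $\chi$ with $\theta_\chi=\theta$. Their common modulus is denoted by $\rho_\theta$.

Write the polynomials in the coordinates $(t,s)$. Let $(d_\theta,e_\theta)$ be the lexicographically largest $(i,j)$ such that $t^is^j$ occurs in some $P_\chi$ with $\chi\in\mathfrak D_\theta$. Let $\gamma_\theta$ be the coefficient of $t^{d_\theta}s^{e_\theta}$ in $P_{\rho_\theta}$.

In the outer zone with sign $\kappa$, the group $\mathfrak D=\mathfrak D_\theta$ with the largest $\kappa\theta$ dominates. Let $\rho$ be its modulus. For $N\in\mathbb R^2$, let $M(N)=\sum_{\chi\in\mathfrak D}|P_\chi(N)|$. Let $M'(N)$ be the sum of the absolute values of the non-constant coefficients of the polynomials $w\mapsto P_\chi(N+w)$, $\chi\in\mathfrak D$. For $\varepsilon>0$, put

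$$B^\kappa_\varepsilon=\{N\in\mathbb R^2\mid t\ge1,\ \ \kappa s\ge t^\eta,\ \ M'(N)\le\varepsilon M(N),\ \ P_\rho(N)\le\varepsilon M(N)\}.$$

In the inner zone, exponentials in $s$ compete with powers of $t$. We call $\theta\in\Theta$ *$\kappa$-exposed* if there are $\alpha,\beta\in\mathbb R$ with $\kappa\alpha>0$ and

$$(\alpha\theta+d_\theta,\ \beta\theta+e_\theta)>_{\rm lex}(\alpha\theta'+d_{\theta'},\ \beta\theta'+e_{\theta'})\quad\text{for all }\theta'\in\Theta\setminus\{\theta\}.\tag{3}$$

**Definition 9 (Blocked Points).** For $f\ne0$, the set $Z_\varepsilon(f)\subseteq\mathbb R$ consists of

1. all real limits of $u$ along sequences in $B_\varepsilon^{+1}\cup B_\varepsilon^{-1}$ with $t\to\infty$, and
2. the point 0, if for some $\kappa$ there is a $\kappa$-exposed $\theta$ with $\kappa^{e_\theta}\gamma_\theta\le0$.

We put $Z_\varepsilon(0)=\mathbb R$ and $Z_\varepsilon(x)=\bigcup_cZ_\varepsilon(f_{c,x})$. This is a closed set.

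**Lemma 10 (Computing Blocked Points).** *The set $\{(\varepsilon,x,z)\mid z\in Z_\varepsilon(x)\}$ is semialgebraic, and a defining formula over $\mathbb A$ can be computed.*

A position is *near* a function $\ell$ if $|s-\ell(t)|\le2/\sigma$. A *barrier at $z$* for $x$ is a function $\ell$ with the following two properties:

- $\ell(t)/\sqrt t\to z$ and $\ell(t+1)-\ell(t)\to0$.
- For every position $N$ near $\ell$ with large $t$, some $N+w$ with $w\in\{0,\dots,L\}^2$ is unsafe.

**Lemma 11 (Blocked Points Yield Barriers).** *There is a rational $\varepsilon_0>0$, depending only on the loop, such that every $x$ has a barrier at every $z\in Z_{\varepsilon_0}(x)$.*

To measure the gaps between barriers, let $\mathcal D\psi=\frac12\psi''-\frac u2\psi'+\psi$. By Taylor's theorem, for smooth $\psi$ the expected change of $t^{1-\omega}\psi(u)$ in one step is

$$t^{-\omega}\bigl((\mathcal D-\omega)\psi(u)+O(t^{-1/2})\bigr).\tag{4}$$

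This holds uniformly for $u$ in compact sets. There is no error term if $\omega=0$ and $\psi$ is an even quadratic polynomial.

The equation $\mathcal D\psi=0$ has the solutions $1-u^2$ and

$$h(u)=ue^{u^2/2}+(1-u^2)\int_0^ue^{v^2/2}\,dv.$$

Write $(1-u^2,h(u))=r(u)\,(\cos\Phi(u),\sin\Phi(u))$ with $r>0$, $\Phi$ continuous, and $\Phi(0)=0$. For $F=\tan\Phi$, differentiation gives

$$\Phi'(u)=\frac{2e^{u^2/2}}{r(u)^2},\qquad F'(u)=\frac{2e^{u^2/2}}{(1-u^2)^2}.$$

Thus $\Phi$ is odd and strictly increasing, with $\Phi(1)=\pi/2$ and $\Phi(\infty)=3\pi/2$. Every function $r\sin(\Phi-\varphi)$ with constant $\varphi$ solves $\mathcal D\psi=0$.

**Definition 12 (Width).** By an *interval* we mean $I=(u_1,u_2)$ with $-\infty\le u_1<u_2\le\infty$. Its *width* is $\Phi(u_2)-\Phi(u_1)$. It is *wide*, *strictly wide*, or *critical* if its width is $\ge\pi$, $>\pi$, or $=\pi$, respectively. The critical intervals $(-\infty,-1)$, $(-1,1)$, and $(1,\infty)$ are called *special*.

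**Lemma 13 (Barriers Force Termination).** *Let $Z=Z_{\varepsilon_0}(x)$. If $Z\ne\emptyset$, then $T_x<\infty$ almost surely. If no component of $\mathbb R\setminus Z$ is wide, then $\mathbb E(T_x)<\infty$.*

The proof builds a ranking supermartingale from one function $t\psi(u)$ for each gap. The errors at the seams are paid for by the chance of stopping near a barrier.

**Example 14.** In Ex. 4, for $x_1>0$ and $\varepsilon<1$ we get $Z_\varepsilon(x)=\{z\mid z^2\ge\xi\}$. So the loop satisfies UAST for every $\xi$, and it satisfies UPAST for $\xi<1$. Cor. 18 will show that UPAST fails for $\xi\ge1$.

## 5 Towards Non-Termination Witnesses

We now prove a converse of Lemma 13, in which the input may be replaced by a boosted one.

**Definition 15 (Safe Regions and Witnesses).** For $I=(u_1,u_2)$ and $0<\omega<\frac16$, let

$$R_{I,\omega}=\{N\in\mathbb N^2\mid t\ge1,\ \ u_1+t^{-\omega}\le u\le u_2-t^{-\omega},\ \ |u|\le t^\omega\}.$$

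Let $\mathrm{Safe}_I$ be the set of $x\in\mathbb R^n$ such that, for some $\omega$, all but finitely many positions in $R_{I,\omega}$ are safe for $x$. The set of *witnesses* for $I$ is the convex hull

$$W_I=\operatorname{conv}\{x\in\mathbb R^n\mid Z_\varepsilon(x)\cap I=\emptyset\text{ for some }\varepsilon>0\}.$$

The interval $I$ is *feasible* if $W_I\cap\mathcal S^n\ne\emptyset$.

The set $W_I$ is closed under positive scaling and grows when $I$ shrinks. By Lemma 10 and Carathéodory's theorem, the relation $x\in W_I$ is effectively semialgebraic in $x$ and the finite endpoints of $I$.

**Lemma 16 (Boosting Witnesses).** *For every $x\in W_I$ there is a $Q\in\mathbb N[X_1,X_2]$ with $Q(\mathbf A,\mathbf B)x\in\mathrm{Safe}_I$.*

**Lemma 17 (Survival in Wide Regions).** *Let $x\in\mathrm{Safe}_I$. If $I=\mathbb R$, then some $y=\mathbf A^a\mathbf B^bx$ satisfies $\mathbb P(T_y=\infty)>0$. If $I$ is wide, then $x$ is eventually non-terminating.*

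The delicate case is a critical $I$, since the safe region is then slightly narrower than $I$ at every finite time. A lower-order correction of the function $t\psi(u)$ compensates for this loss.

**Corollary 18 (Characterizing AST and PAST).** *A loop violates UAST iff $\mathbb R$ is feasible. It violates UPAST iff some wide interval is feasible, and then there is such an interval with endpoints in $\mathbb A\cup\{\pm\infty\}$.*

*Proof.* Both "if" directions follow from Lemmas 16 and 17, whose constructions stay in $\mathcal S^n$. Conversely, let $x\in\mathcal S^n$. If $\mathbb P(T_x=\infty)>0$, then $Z_{\varepsilon_0}(x)=\emptyset$ by Lemma 13, so $x\in W_{\mathbb R}$. If $\mathbb E(T_x)=\infty$, then some component $I$ of $\mathbb R\setminus Z_{\varepsilon_0}(x)$ is wide, and $x\in W_I$. The finite endpoints of $I$ are algebraic by Lemma 10. ∎

## 6 Deciding AST and PAST

We identify bounded intervals with points $(u_1,u_2)$ of the plane. The next lemma adapts Braverman's descent to rational subspaces [4] to a family of convex sets.

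**Lemma 19 (Feasible Intervals).** *Feasibility is decidable for intervals with endpoints in $\mathbb A\cup\{\pm\infty\}$. Moreover, one can compute an open semialgebraic set $\mathcal I$ of bounded feasible intervals whose closure contains every bounded feasible interval.*

If one matrix has small Jordan blocks, only two intervals have to be tested.

**Lemma 20 (Small Jordan Blocks).** *Suppose that $\mathbf A$ or $\mathbf B$ has no Jordan block of size greater than 2. Then UPAST fails iff $(0,\infty)$ or $(-\infty,0)$ is feasible. In that case, an eventually non-terminating input in $\mathcal S^n$ can be computed.*

In general, we have to compare $\mathcal I$ with the curve

$$\Gamma=\{(u_1,u_2)\in\mathbb R^2\mid\Phi(u_2)-\Phi(u_1)=\pi\}.$$

A theorem of Beukers [2] shows that this curve has only one algebraic point.

**Lemma 21 (Algebraic Critical Intervals).** *The only critical intervals with endpoints in $\mathbb A\cup\{\pm\infty\}$ are the three special ones. Moreover, $e^{-1/2}\int_0^1e^{v^2/2}\,dv$ is transcendental.*

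**Definition 22 (Tangential Loops).** A loop is *tangential* if it satisfies UPAST and some point of $\Gamma\setminus\{(-1,1)\}$ is a limit of feasible intervals.

**Lemma 23 (Searching for Wide Intervals).** *There is a procedure with the following behavior on open semialgebraic sets $\mathcal I$ of bounded intervals that are defined over $\mathbb A$.*

1. *It answers "yes" iff $\mathcal I$ contains a strictly wide interval.*
2. *Otherwise it answers "no", unless the closure of $\mathcal I$ meets $\Gamma\setminus\{(-1,1)\}$.*

*In the remaining case, an algebraic curve defined over $\mathbb A$ is tangent to $\Gamma$ at a non-singular, non-algebraic point.*

**Theorem 24 (Deciding AST and PAST).** *Let $\mathcal S\in\{\mathbb N,\mathbb Z,\mathbb Q_{\ge0},\mathbb Q,\mathbb A_{\ge0},\mathbb A\}$, and consider loops over $\mathcal S$ with commuting updates.*

- *(a) UAST is decidable.*
- *(b) UPAST is decidable for loops where at least one of $\mathbf A,\mathbf B$ has no Jordan block of size greater than 2. If such a loop violates UPAST, then an eventually non-terminating input in $\mathcal S^n$ can be computed.*
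- *(c) There is a procedure for UPAST that never gives a wrong answer and halts on every loop that is not tangential. In particular, violation of UPAST is semi-decidable.*

*If no algebraic curve defined over $\mathbb A$ is tangent to $\Gamma$ at a non-singular, non-algebraic point, then UPAST is decidable for all loops.*

*Proof.* Part (a) follows from Cor. 18 and Lemma 19. Part (b) follows from Lemmas 19 and 20.

For (c), Cor. 18 and Lemma 21 show that UPAST fails iff a special interval or a strictly wide interval is feasible. We test the three special intervals by Lemma 19. Every strictly wide interval contains a bounded strictly wide one, and being strictly wide is an open condition. So a strictly wide interval is feasible iff the set $\mathcal I$ of Lemma 19 contains one.

If no special interval is feasible, we run the procedure of Lemma 23 on $\mathcal I$. If it does not halt, then the loop satisfies UPAST and the closure of $\mathcal I$ meets $\Gamma\setminus\{(-1,1)\}$. So the loop is tangential. The final claim follows from the last sentence of Lemma 23. ∎

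**Remark 25 (Affine Loops).** For $\mathcal S\in\{\mathbb Q_{\ge0},\mathbb Q,\mathbb A_{\ge0},\mathbb A\}$, Thm. 24 also covers affine guards and commuting affine updates. One homogenizes the loop with a constant variable $x_0$ and adds the constraint $x_0>0$. If the linear part of one update is diagonalizable, then its homogenization has blocks of size at most 2, so part (b) applies.

**Example 26.** Extend the updates of Ex. 4 by $x_5\leftarrow x_5$ and $x_6\leftarrow x_6+x_5$. Take algebraic numbers $0<l<l'$ and $\alpha,\beta$ with $\alpha v+\beta>v$ on $[l,l']$, and use the guard

$$x_1>0,\qquad lx_1<x_5<l'x_1,\qquad x_6<x_3<\beta x_4+\alpha x_6 .$$

Let $\varepsilon<1$. If one of the constraints on $x_1$ and $x_5$ fails, then $Z_\varepsilon(x)=\mathbb R$. Otherwise $\mathbb R\setminus Z_\varepsilon(x)=\{z\mid v<z^2<\alpha v+\beta\}$ with $v=x_5/x_1$. By Lemmas 13 and 21 and Cor. 18, UPAST fails over $\mathbb Q$ iff the arc

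$$\{(\sqrt v,\sqrt{\alpha v+\beta})\mid l<v<l'\}$$

has a point strictly above $\Gamma$. So any decision procedure for blocks of size 3 must distinguish arcs that cross $\Gamma$ from arcs that at most touch it.

## 7 Conclusion

*Conclusion:* For two commuting updates, both UAST and UPAST are governed by the barriers of an input at the scale $\sqrt t$. This settles UAST for all Jordan forms, and UPAST whenever one update has blocks of size at most 2. For the other loops, the only remaining obstacle is a possible tangency with $\Gamma$.

*Future Work:* Excluding such tangencies is a question of transcendence theory. A third update raises a question of the same nature, even for diagonal matrices. For rationals $a,b,c,d>1$, choose uniformly among

$$\operatorname{diag}(1,a,1/c),\qquad\operatorname{diag}(1,b,1/d),\qquad\operatorname{diag}(1,1/(ab),cd),$$

and use the guard $x_1,x_2,x_3>0\wedge x_2+x_3>x_1$. If $\log a\log d=\log b\log c$, then on input $(1,1,1)$ one of $x_2,x_3$ is always at least 1, so the loop never stops. Otherwise $(\log x_2,\log x_3)$ is a centered, non-degenerate planar random walk. By the central limit theorem and the Hewitt–Savage zero-one law, it almost surely enters every lower-left quadrant, so UAST holds. Deciding UAST for three updates would therefore decide this equation, which is the subject of the four exponentials conjecture [8].

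## A Proofs for Sect. 2

**Proof of Lemma 3.** Decompose $\mathbb C^n$ into the joint generalized eigenspaces of $\mathbf A$ and $\mathbf B$. This is effective over the algebraic numbers and compatible with conjugation. If $\lambda\mu=0$, then $\mathbf A^a\mathbf B^b$ vanishes on the corresponding space for $a,b\ge n$. Otherwise $\mathbf A=\lambda(1+X)$ and $\mathbf B=\mu(1+Y)$ on this space, with commuting nilpotent $X,Y$. Hence

$$\mathbf A^a\mathbf B^b=\chi^N\sum_{i,j}\binom ai\binom bjX^iY^j.$$

Here $X^iY^j=0$ for $i+j\ge n$. If the blocks of $\mathbf A$ have size at most 2, then $X^2=0$, and likewise for $\mathbf B$ and $Y$. ∎

## B Proofs for Sect. 3

Let $g$ be pure with modulus $\rho$, and let $|\chi|=\rho$. By summing geometric series,

$$P^g_\chi=\lim_{K\to\infty}K^{-2}\sum_{w\in\{0,\dots,K-1\}^2}\chi^{-w}g(w).\tag{5}$$

**Proof of Lemma 6.** Suppose a bad $g$ were non-negative on $\mathbb N^2$. Then (5) would give $|P_\chi^g|\le P^g_\rho\le0$ for all $\chi$, contradicting $\|g\|=1$. So the open sets $\{g\mid g(w)<0\}$, $w\in\mathbb N^2$, cover the compact set of bad functions. Finitely many of them cover an $\varepsilon_1$-neighborhood of it. ∎

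**Proof of Lemma 7.** Let $\mathcal M_K$ be the set of Borel probability measures $\nu$ on $\Omega$ with $\int g(w)\,d\nu(g)\le0$ for all $w\in\{0,\dots,K\}^2$.

Suppose that some $\mathcal M_K$ is empty. The vectors $(\int g(w)\,d\nu)_w$, for arbitrary probability measures $\nu$, then form a compact convex set disjoint from the non-positive orthant. Separation yields reals $Q_w\ge0$ with $\sum_wQ_wg(w)>0$ on $\Omega$. By compactness, we can perturb the $Q_w$ to non-negative rationals, and then scale them to naturals. This proves the claim.

It remains to refute that all $\mathcal M_K$ are non-empty. In that case, $\mathcal M=\bigcap_K\mathcal M_K$ is non-empty, convex, and weak-* compact. For $w\in\mathbb Z^2$, define an operator $U_w$ on measures by

$$\int\varphi\,d(U_w\nu)=\int\varphi(g^{[w]})\,\|g(w+\cdot)\|\,d\nu(g).$$

These operators are linear and weak-* continuous. They satisfy $U_wU_{w'}=U_{w+w'}$ and $\int g(w')\,d(U_w\nu)=\int g(w+w')\,d\nu$.

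Consequently $U_{(1,0)}$, followed by normalization to mass 1, maps $\mathcal M$ continuously into itself. The Schauder–Tychonoff theorem gives $\nu\in\mathcal M$ and $\rho_1>0$ with $U_{(1,0)}\nu=\rho_1\nu$. For this fixed $\rho_1$, all such $\nu$ form a compact convex set that is preserved by the normalized $U_{(0,1)}$. A second application of the theorem gives $\nu\in\mathcal M$ and $\rho\in\mathbb R^2_{>0}$ with $U_w\nu=\rho^w\nu$ for all $w\in\mathbb Z^2$.

Comparing masses yields $\int\|g(w+\cdot)\|\,d\nu=\rho^w$. Therefore

$$\int|P_\chi^g(w)|\,d\nu(g)\le\rho^w/|\chi^w|\qquad\text{for all }\chi\in\mathcal X,\ w\in\mathbb Z^2 .$$

We apply Fatou's lemma along the countably many lattice rays $w_0+jv$, $j\in\mathbb N$.

- If $|\chi|\neq\rho$, choose $v$ with $\rho^v<|\chi^v|$. For almost every $g$, we get $\liminf_j|P^g_\chi(w_0+jv)|=0$ for all $w_0$. A polynomial in $j$ with this property is zero, so $P_\chi^g=0$.
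- If $|\chi|=\rho$, then for almost every $g$ this lower limit is finite for all $w_0$ and $v$. So $P^g_\chi$ is constant.

Thus almost every $g$ is pure with modulus $\rho$. Its mean is positive, because $g$ is not bad. So $\int g\,d\nu$ is pure with positive mean. But this function is non-positive on $\mathbb N^2$, contradicting (5) for $\chi=\rho$. ∎

## C Proofs for Sect. 4

We first record the behavior of the views of $f\ne0$ as $t\to\infty$ with $|s|\le t^{2/3}$. The pair $\chi$ contributes to $\|f(N+\cdot)\|$ the product of $|\chi^N|$ and the coefficient norm of $P_\chi(N+\cdot)$. For $P_\chi\ne0$, this coefficient norm lies between a positive constant and a polynomial in $t$, since shifts preserve the coefficients of top degree. So non-leading pairs carry only a fraction $o(1)$ of the norm. Moreover:

**(O)** If $\kappa s\ge t^\eta-2/\sigma$, then the group with the largest $\kappa\theta$ carries all but a fraction $o(1)$ of the norm.

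**(I)** Let $|s|\le t^\eta$. For $\chi\in\mathfrak D_\theta$, let $H_\chi(s)$ be the coefficient of $t^{d_\theta}$ in $P_\chi$. Since $|s|^n\le t^{1/8}$, we have

$$t^{-d_\theta}P_\chi(N+w)=H_\chi(s+s(w))+o(1),$$

coefficientwise in $w$. So, up to a common factor and bounded ratios, the group $\mathfrak D_\theta$ contributes

$$m_\theta=e^{\theta s}\,t^{d_\theta}(1+|s|)^{e_\theta}$$

to the norm. If also $\kappa s\to\infty$, then the normalized part of $f(N+\cdot)$ belonging to $\mathfrak D_\theta$ is within $o(1)$ of a pure function of norm 1. The mean of this function is a fixed positive multiple of $\kappa^{e_\theta}\gamma_\theta$.

**Proof of Lemma 10.** Partition $\mathbb R^n$ according to which coefficients of the $P_\chi$, written in $(t,s)$, vanish. On each of the finitely many parts, the groups and the pairs $(d_\theta,e_\theta)$ are fixed and computable. The sets $B^\kappa_\varepsilon$ and item 1 of Def. 9 are then first-order definable. For item 2, it remains to decide whether $\theta$ is $\kappa$-exposed.

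The conditions $\kappa\alpha>0$ and $\alpha\theta+d_\theta\ge\alpha\theta'+d_{\theta'}$ for all $\theta'$ define a convex set of values $\alpha$. Its finite endpoints are among 0 and the numbers $(d_{\theta'}-d_\theta)/(\theta-\theta')$. If it is empty, then $\theta$ is not exposed. If it has an interior point, then $\theta$ is exposed. If it is a single point, then each tied $\theta'$ restricts $\beta$ to an open half-line with endpoint $(e_{\theta'}-e_\theta)/(\theta-\theta')$.

All required comparisons amount to the sign of an integer combination of numbers $\theta_\chi$. Such a combination is $\sigma$ times the logarithm of a computable positive algebraic number, so its sign is computable. ∎

**Proof of Lemma 11.** Let $z\in Z_\varepsilon(f)$ with $f=f_{c,x}$ and $\varepsilon<1$. If $f=0$, take $\ell(t)=z\sqrt t$.

Suppose that $z$ arises from item 1 of Def. 9. Curve selection gives a semialgebraic $\ell$ with $\ell(t)/\sqrt t\to z$ such that, for all large $t$, the real point $N'$ with coordinates $(t,\ell(t))$ lies in $B_\varepsilon^\kappa$. Since $\ell=O(\sqrt t)$, we have $\ell'\to0$. Note that $M(N')>0$, because $M+M'>0$.

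Let $N$ be a position near $\ell$ with the same $t$. Then $N-N'\in[-2,2]^2$. So the polynomials $P_\chi(N+\cdot)$, $\chi\in\mathfrak D$, differ from the constants $P_\chi(N')$ by at most $C\varepsilon M(N')$ in total norm, where $C$ depends only on $n$. By (O), the function $f(N+\cdot)/(\rho^NM(N'))$ is within $C\varepsilon+o(1)$ of

$$g(w)=\sum_{\chi\in\mathfrak D}\chi^w\,\frac{\chi^N}{\rho^N}\,\frac{P_\chi(N')}{M(N')}.$$

This function is real and pure, with norm 1 and mean at most $\varepsilon$. If its mean is positive, removing the mean and renormalizing changes $g$ by at most $2\varepsilon$. So $g$ is within $2\varepsilon$ of a bad function. We choose $\varepsilon_0<1$ with $(C+3)\varepsilon_0<\varepsilon_1$ and apply Lemma 6.

Suppose that $z=0$ arises from item 2, with $\alpha,\beta$ as in (3). Take $\ell(t)=\alpha\log t+\beta\log\log t$. Near $\ell$ we have $\kappa s\to\infty$, and every $m_{\theta'}$ has the order

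$$t^{\alpha\theta'+d_{\theta'}}(\log t)^{\beta\theta'+e_{\theta'}}.$$

By (3), the group $\mathfrak D_\theta$ dominates. By (I), the distance of the views from the set of bad functions tends to 0. Again Lemma 6 applies. ∎

**Proof of Lemma 13.** Let $q_0=\min(p,1-p)^{2L}$. From a position near a barrier with large $t$, the walk visits an unsafe position within $2L$ steps with probability at least $q_0$.

Almost surely, $\limsup u=\infty$ and $\liminf u=-\infty$. So if there is a barrier, the walk crosses it infinitely often, and is thus near it infinitely often. The conditional Borel–Cantelli lemma gives $T_x<\infty$ almost surely.

For the second claim, note that $Z$ is closed and semialgebraic. So we can choose $z_1<\dots<z_k$ in $Z$ such that none of the gaps $(z_i,z_{i+1})$ is wide, where $z_0=-\infty$ and $z_{k+1}=\infty$. In particular, $z_1<-1$ and $z_k>1$.

For each gap we construct a smooth $\psi_i$ on $\mathbb R$ with $\mathcal D\psi_i=-1$, with $\psi_i\ge1$ on the gap, and with $\psi_i=1$ at its finite endpoints.

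- For an unbounded gap with endpoint $z$, take $\psi_i=1+2(u^2-z^2)/(z^2-1)$.
- For a bounded gap, let $y$ be the positive combination of $r\sin(\Phi-\Phi(z_i))$ and $r\sin(\Phi(z_{i+1})-\Phi)$ that equals 1 at both endpoints. It exists and is positive on the gap, because the width is less than $\pi$. Wherever $y'=0$ in the gap, we have $y''=-2y<0$. So $y$ has no interior minimum, and $y\ge1$ on the gap. Take $\psi_i=2y-1$.

Let $\ell_i$ be a barrier at $z_i$, and let $\ell_0=-\infty$ and $\ell_{k+1}=\infty$. For $t\ge t_0$ with $t_0$ large, the barriers are ordered, and we define

$$V(N)=t\,\psi_i(u)\qquad\text{if }\ell_i(t)\le s<\ell_{i+1}(t).$$

Then $V\ge0$. Let $\tilde V_t=V(N_t)$ if $T_x>t$, and $\tilde V_t=0$ otherwise. Suppose that $T_x>t\ge t_0$.

- If $N_t$ is not near any $\ell_i$, then both successors lie in the same strip. By (4), $\tilde V$ decreases in expectation by at least $\frac12$ in the next step.
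- If $N_t$ is near some $\ell_i$, then $V=(1+o(1))t$ at $N_t$ and at all positions reachable within $2L$ steps. After $2L$ steps, the expectation of $\tilde V$ is at most $(1-q_0)(1+o(1))t$. For large $t_0$, this is at most $V(N_t)-L$.

Accordingly, cut the run after time $t_0$ into blocks of length 1 or $2L$. Each block that starts before time $T_x$ lowers $\tilde V$ in conditional expectation by at least half its length. Summing over the blocks and using $\tilde V\ge0$ gives $\mathbb E(T_x)\le t_0+2\,\mathbb E(\tilde V_{t_0})<\infty$. ∎

## D Proofs for Sect. 5

**Proof of Lemma 16.** On $R_{I,\omega}$, a fixed shift $w$ changes $u$ by $O(t^{-1/2})$. Hence

$$R_{I,\omega/2}+w\subseteq R_{I,\omega}\quad\text{up to finitely many points.}\tag{6}$$

So $\mathrm{Safe}_I$ is closed under $\mathbf A$, $\mathbf B$, sums, and positive scaling. For a convex combination of inputs, we can therefore multiply their polynomials $Q$. It thus suffices to treat an $x$ with $Z_\varepsilon(x)\cap I=\emptyset$. Then all $f_{c,x}$ are non-zero.

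*Step 1: choice of $\omega$.* Let $\Delta(t)$ be the supremum of $\min\{u-u_1,\ u_2-u,\ 1/(1+|u|)\}$ over all points with time $t$ and $u\in I$ that lie in one of the sets $B^\kappa_\varepsilon$ of one of the constraints. Put $\Delta(t)=0$ if there is no such point. Since $Z_\varepsilon(x)\cap I=\emptyset$, we have $\Delta(t)\to0$. As $\Delta$ is semialgebraic, it decays at least like a power of $t$. So for small $\omega$, only finitely many points of $R_{I,\omega}$ lie in these sets $B^\kappa_\varepsilon$.

*Step 2: there are no bad limits.* Suppose that the views of some $f=f_{c,x}$ converge to a bad function along a sequence in $R_{I,\omega}$ with $t\to\infty$. We pass to subsequences freely.

If the sequence lies in an outer zone, then (O) and purity of the limit give $M'/M\to0$. The sign of the mean gives $\limsup P_\rho/M\le0$. So the sequence eventually lies in $B_\varepsilon^\kappa$, contradicting Step 1.

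So it lies in the inner zone. There $|u|\le t^{-3/8}<t^{-\omega}$, which forces $0\in I$. The limit has modulus $\rho_\theta$ for some $\theta\in\Theta$. By (I), for all $\theta'\ne\theta$ we have $m_\theta/m_{\theta'}\to\infty$, that is,

$$(\theta-\theta')s+(d_\theta-d_{\theta'})\log t+(e_\theta-e_{\theta'})\log(1+|s|)\to\infty.\tag{7}$$

We show that item 2 of Def. 9 applies, which contradicts $0\notin Z_\varepsilon(x)$.

If $s$ converges, then (7) gives $d_\theta>d_{\theta'}$ for all $\theta'\neq\theta$. So $\theta$ is $(+1)$-exposed, using a small $\alpha$. By (I), purity of the limit forces all $H_\chi$ with $\chi\in\mathfrak D_\theta$ to be constant. Thus $e_\theta=0$, and the sign of the mean gives $\gamma_\theta\le0$.

Otherwise $\kappa s\to\infty$ for some $\kappa$, and (I) gives $\kappa^{e_\theta}\gamma_\theta\le0$. It remains to show that $\theta$ is $\kappa$-exposed. Let $s/\log t\to\alpha_0\in[-\infty,\infty]$.

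- If $\alpha_0$ is infinite, then (7) gives $\kappa(\theta-\theta')>0$. So (3) holds when $\kappa\alpha$ is large.
- If $\alpha_0=0$, then (7) gives $d_\theta\ge d_{\theta'}$, and $\kappa(\theta-\theta')>0$ in case of equality. So (3) holds when $\kappa\alpha>0$ is small.
- Otherwise take $\alpha=\alpha_0$. Dividing (7) by $\log t$ gives $\alpha\theta+d_\theta\ge\alpha\theta'+d_{\theta'}$. Put $\beta_N=(s-\alpha\log t)/\log\log t$. For every $\theta'$ with equality, the left-hand side of (7) is
$$\bigl((\theta-\theta')\beta_N+e_\theta-e_{\theta'}\bigr)\log\log t+O(1).$$
So (3) holds with $\beta=\beta_N$ for any sufficiently late member $N$ of the sequence.

*Step 3: boosting.* Let $\Omega$ be the closure of the set of all limits of views $f_{c,x}^{[N+w]}$, where $c$ and $w\in\mathbb Z^2$ are arbitrary but fixed, and $N$ tends to infinity in $R_{I,\omega/2}$. The set $\Omega$ is non-empty, compact, and invariant. By (6), it is contained in the closed set of limits of views along $R_{I,\omega}$. So by Step 2, it contains no bad function.

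Take $Q$ from Lemma 7, and let $y=Q(\mathbf A,\mathbf B)x$. If $f_{c,y}(N)\le0$ held for infinitely many $N\in R_{I,\omega/2}$, then a limit $g\in\Omega$ of the views $f^{[N]}_{c,x}$ would satisfy $\sum_wQ_wg(w)\le0$. This is impossible, so $y\in\mathrm{Safe}_I$. ∎

**Proof of Lemma 17.** Let $\omega$ be as in the definition of $\mathrm{Safe}_I$. We start the walk at a position $(a,b)$ with large time $t_0$ and with $u=u_0+o(1)$ for a fixed $u_0\in I$. This corresponds to running the loop on $y=\mathbf A^a\mathbf B^bx$. Let $\tau\ge t_0$ be the first time at which the walk is outside $R_{I,\omega}$. For large $t_0$ we have $T_y\ge\tau-t_0$. Hoeffding's inequality gives a constant $C>0$ with

$$\sum_{t\ge t_0}t^2\,\mathbb P(|u(N_t)|>t^\omega)\le\sum_{t\ge t_0}2t^2e^{-Ct^{2\omega}}\longrightarrow0\qquad(t_0\to\infty).\tag{8}$$

For $I=\mathbb R$, this already shows $\mathbb P(\tau=\infty)>0$.

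Now let $I$ be wide. By shrinking it, we may assume that $I$ is critical. If $I$ is bounded, let $\psi=r\sin(\Phi-\Phi(u_1))$. Otherwise $I$ is special, and we let $\psi=u^2-1$. In both cases $\mathcal D\psi=0$, $\psi>0$ on $I$, and $\psi=0$ at the finite endpoints.

Put $\omega'=\omega/2$. Choose a smooth $g$ that equals $-1$ outside a compact set and satisfies $g=-1$, $g'=0$, and $g''=4$ at the finite endpoints of $I$. Then $(\mathcal D-\omega')g$ is bounded, and it exceeds 1 at these endpoints. Away from them, $\psi$ is bounded below on $I$ by a positive constant. So for a large constant $\Lambda$,

$$\tfrac12\Lambda\omega'\psi+(\mathcal D-\omega')g\ge\tfrac12\qquad\text{on }I.$$

Define

$$V=(1-\Lambda t^{-\omega'})\,t\psi(u)+t^{1-\omega'}g(u).$$

By (4), the expected change of $t\psi(u)$ in one step is $O(t^{-1/2})$ uniformly on $I$, and it is 0 in the unbounded case. Since $g$ is constant outside a compact set, (4) holds for $g$ uniformly in $u$. So for $u\in I$ and large $t$, the expected change of $V$ is at least

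$$t^{-\omega'}\bigl(\tfrac12\Lambda\omega'\psi+(\mathcal D-\omega')g\bigr)-O(t^{-1/2})\ge0.$$

Thus $V(N_{t\wedge\tau})$ is a submartingale. Its initial value is $(\psi(u_0)+o(1))\,t_0\ge1$.

Assume that $\mathbb E(\tau)<\infty$. Then the stopped martingale $s(N_{t\wedge\tau})$ is bounded in $L^2$, so the supremum of its square is integrable by Doob's inequality. As $|V|=O(t+s^2)$ up to time $\tau$, dominated convergence gives $\mathbb E(V(N_\tau))\ge1$.

There are two ways to leave $R_{I,\omega}$.

- If $u$ is within $\tau^{-\omega}$ of a finite endpoint, then $V(N_\tau)\le O(\tau^{1-\omega})-\frac12\tau^{1-\omega'}<0$.
- If $|u|>\tau^\omega$, then $V(N_\tau)=O(\tau^2)$. By (8), these exits contribute $o(1)$ to the expectation as $t_0\to\infty$.

For large $t_0$, this contradicts $\mathbb E(V(N_\tau))\ge1$. Hence $\mathbb E(T_y)=\infty$. ∎

## E Proofs for Sect. 6

**Proof of Lemma 19.** For the non-negative semirings, intersect $W_I$ with the non-negative orthant. Since $W_I$ is closed under positive scaling, it then suffices to look for points in $\mathbb F^n$ with $\mathbb F\in\{\mathbb Q,\mathbb A\}$.

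For a single interval $I$, we maintain a subspace $\mathcal H$ defined over $\mathbb F$ that contains $W_I\cap\mathbb F^n$. Initially $\mathcal H=\mathbb R^n$.

- If $W_I\cap\mathcal H=\emptyset$, then $I$ is not feasible.
- Otherwise compute $\mathcal H'=\operatorname{span}(W_I\cap\mathcal H)$ by quantifier elimination. If $\mathcal H'=\mathcal H$, then the convex cone $W_I\cap\mathcal H$ has interior points in $\mathcal H$. So it contains a point of $\mathbb F^n$.
- If $\mathcal H'\neq\mathcal H$, continue with $\operatorname{span}(\mathcal H'\cap\mathbb F^n)$, which has smaller dimension. For $\mathbb F=\mathbb Q$, it is computed by expanding the equations of $\mathcal H'$ in a $\mathbb Q$-basis of their number field.

To compute $\mathcal I$, we run this recursion on open semialgebraic sets of intervals, starting with the half-plane $u_1<u_2$. In each step, decompose the current set into cells on which both the emptiness of $W_I\cap\mathcal H$ and the dimension of its span are constant. Discard the cells that are not open and those where $W_I\cap\mathcal H$ is empty.

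On a remaining cell, the span does not depend on $I$. Indeed, if $I'$ is close to $I$, then $I\cap I'$ lies in the same cell. The span for $I\cap I'$ contains the spans for $I$ and $I'$ and has the same dimension, so all three coincide. As cells are connected, the span is constant, and it can be computed at a rational point. If it equals $\mathcal H$, add the cell to $\mathcal I$. Otherwise recurse on the cell as above.

Every bounded feasible interval lies in $\mathcal I$ or in one of finitely many nowhere dense cells. Subintervals of a feasible $I$ are feasible, and they include an open set with $I$ in its closure. So $I$ lies in the closure of $\mathcal I$. ∎

**Proof of Lemma 20.** By symmetry, we may assume that each $P_\chi$ has degree at most 1 in $a$. Give $t^is^j$ the weight $2i+j$. If $P_\chi$ has total degree $k\ge1$, then its part of top degree is $b^{k-1}$ times a non-zero linear form, and $b=(1-p)t-\sigma s$. So $t^k$ or $t^{k-1}s$ occurs in $P_\chi$. Hence every non-zero $P_\chi$ has a unique monomial of largest weight, and its degree in $s$ is at most 1.

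Fix $\kappa$ and a constraint with $f_{c,x}\ne0$. Let $\mathfrak D$ be the dominating group of the outer zone with sign $\kappa$, and let $\rho$ be its modulus. By the above, a unique monomial $t^is^j$ has the largest weight among those occurring in $\mathfrak D$. Let $\hat\gamma_\chi$ be $\kappa^j$ times its coefficient in $P_\chi$. For every fixed $z_0>0$, we have, uniformly for $z_0\le\kappa u\le t^\eta$ and coefficientwise in $w$,

$$P_\chi(N+w)=t^i|s|^j\,(\hat\gamma_\chi+o(1)).$$

In this range, $M'/M\to0$ and $P_\rho/M\to\hat\gamma_\rho/\sum_{\chi\in\mathfrak D}|\hat\gamma_\chi|$.

Call $x$ *$\kappa$-positive* if every constraint has $f_{c,x}\neq0$ and $\hat\gamma_\rho>0$. Let $J_\kappa=\{z\mid\kappa z>0\}$. If $x$ is $\kappa$-positive, then $Z_\varepsilon(x)\cap J_\kappa=\emptyset$ for small $\varepsilon$. If it is not, then $J_\kappa\subseteq Z_\varepsilon(x)$ for all $\varepsilon>0$.

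By Lemma 13, a non-terminating input is therefore $\kappa$-positive for some $\kappa$, and then $J_\kappa$ is feasible. Conversely, $J_\kappa$ has width $3\pi/2$. So its feasibility refutes UPAST by Cor. 18.

If UPAST fails, enumerate $\mathcal S^n$ until a $\kappa$-positive $x$ is found for some $\kappa$. Passing to $y=(\mathbf 1+\mathbf A+\mathbf B)^kx$ multiplies $\hat\gamma_\chi$ by $(1+\lambda+\mu)^k$. For $\chi\in\mathfrak D\setminus\{\rho\}$, we have $|1+\lambda+\mu|<1+\rho_1+\rho_2$. So we can compute a $k$ such that, for all constraints, $y$ satisfies

$$\hat\gamma_\rho>\sum_{\chi\in\mathfrak D\setminus\{\rho\}}|\hat\gamma_\chi|.$$

By (O), all positions with $1\le\kappa u\le t^\eta$ and large $t$ are then safe for $y$. So $y\in\mathrm{Safe}_I$ for the special interval $I=\{z\mid\kappa z>1\}$. By Lemma 17, $y$ is eventually non-terminating. ∎

**Proof of Lemma 21.** We use the following result [2, Cor. 1.4]. Let a vector of $E$-functions satisfy a homogeneous first-order linear differential system over $\overline{\mathbb Q}(z)$, and let its entries be linearly independent over $\overline{\mathbb Q}(z)$. Then their values at any non-zero algebraic point that is not a pole of the system are linearly independent over $\overline{\mathbb Q}$.

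For algebraic $\alpha>0$, let

$$G_\alpha(z)=\int_0^1e^{\alpha zv^2}\,dv=\sum_{k\ge0}\frac{(\alpha z)^k}{k!\,(2k+1)}.$$

This is an $E$-function, and $2zG_\alpha'=e^{\alpha z}-G_\alpha$. As $z\to+\infty$, Watson's lemma gives $e^{-\alpha z}G_\alpha(z)$ the asymptotic expansion $\sum_k(2k-1)!!/(2\alpha z)^{k+1}$. This series diverges, so it is not the expansion of a rational function.

Let $0<\beta<\alpha$ be algebraic, and consider a relation $r_1G_\alpha+r_2e^{\alpha z}+r_3G_\beta+r_4e^{\beta z}=0$ with polynomials $r_i$. After division by $e^{\alpha z}$, the last two terms are exponentially small. So $r_1=0$, and then $r_2=0$. The same argument gives $r_3=r_4=0$. Hence $G_\alpha(1),e^\alpha,G_\beta(1),e^\beta$ are linearly independent over $\overline{\mathbb Q}$. For $\alpha=\frac12$, this proves the second claim.

Now consider a critical interval that is not special. Its endpoints are finite and different from $\pm1$, and $F(u_1)=F(u_2)$. Suppose that both are algebraic. For algebraic $v\notin\{0,\pm1\}$,

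$$F(v)=v\,G_{v^2/2}(1)+\frac{v}{1-v^2}\,e^{v^2/2}.$$

Thus $F(v)\ne0$. Since $F$ is odd, this excludes $u_1u_2=0$ and $u_1=-u_2$. In all other cases, $F(u_1)=F(u_2)$ contradicts the linear independence of the four numbers. ∎

**Proof of Lemma 23.** The function $\Phi$ is computable. One search enumerates the rational points of $\mathcal I$ and answers "yes" when it verifies a width greater than $\pi$. Since $\mathcal I$ is open, it succeeds iff $\mathcal I$ contains a strictly wide interval.

A second search runs in parallel. It looks for certificates that $\mathcal I$ contains no such interval. There are three kinds, each of which can be verified effectively. We show that they exist whenever $\mathcal I$ has no strictly wide member and its closure avoids $\Gamma\setminus\{(-1,1)\}$. We work in the compact space of pairs $-\infty\le u_1\le u_2\le\infty$.

*Near $(1,\infty)$.* A strictly wide interval has $u_1<1$. The certificate is a $j$ such that $\mathcal I$ has no point with $1-1/j<u_1<1$ and $u_2>j$. If there were no such $j$, curve selection would give a curve in $\mathcal I$ on which $u_1\uparrow1$ and $u_2\ge(1-u_1)^{-\nu}$ for some $\nu>0$. Now $F(u_1)=O(1/(1-u_1))$, whereas $F(u_2)$ grows faster than every power of $u_2$. So eventually $F(u_2)>F(u_1)$ on this curve, which means that the interval is strictly wide. This is a contradiction. The point $(-\infty,-1)$ is symmetric.

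*Near $(-1,1)$.* Write $u_1=-1+\alpha$ and $u_2=1+\beta$. Locally, $\Gamma$ is the graph of an analytic function $\beta=G(\alpha)$ with computable derivatives, and an interval is strictly wide iff $\beta>G(\alpha)$. Differentiating $\Phi(1+G(\alpha))-\Phi(-1+\alpha)=\pi$ gives $G(0)=0$, $G'(0)=1$, and

$$k:=\frac{G''(0)}2=-\frac{\Phi''(1)}{\Phi'(1)}=3-4e^{-1/2}\int_0^1e^{v^2/2}\,dv.$$

This number is transcendental by Lemma 21. The certificate consists of a rational $k'$ and an integer $j\ge2$ such that

- $G''>2k'$ on $[-1/j,1/j]$, and
- $\mathcal I$ has no point with $|\alpha|,|\beta|<1/j$ and $\beta>\alpha+k'\alpha^2$.

These two conditions exclude strictly wide members of $\mathcal I$ in this box.

To see that a certificate exists, let $k^*$ be the upper limit of $(\beta-\alpha)/\alpha^2$ over the points of $\mathcal I$ with $\alpha\ne0$ that tend to $(-1,1)$. Put $k^*=-\infty$ if there are none. The value $k^*$ is definable over $\mathbb A$, so it is algebraic or infinite. As $\mathcal I$ has no strictly wide member, $k^*\le k$, and hence $k^*<k$. Points with $\alpha=0<\beta$ are strictly wide and thus lie outside $\mathcal I$. So any rational $k'\in(k^*,k)$ works for large $j$.

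*Elsewhere.* The certificates above cover open neighborhoods of the three special points. On the rest of the closure of $\mathcal I$, which is compact, the width is less than $\pi$. The last certificate is a finite cover of the corresponding part of $\mathcal I$ by boxes with rational or infinite corners, on each of which the width is less than $\pi$. The covering property is checked by quantifier elimination. By monotonicity of $\Phi$, each box requires only one strict numerical inequality.

Finally, suppose that $\mathcal I$ has no strictly wide member, but its closure contains a point $P\in\Gamma\setminus\{(-1,1)\}$. Since $\mathcal I$ is open and $\Phi$ is strictly increasing, $P\notin\mathcal I$. So $P$ lies on the boundary of $\mathcal I$, which is contained in the zero set of a square-free polynomial over $\mathbb A$.

The singular points of this curve are algebraic, whereas $P$ is not, by Lemma 21. So near $P$, the curve is a smooth arc, and at least one of its two sides belongs to $\mathcal I$. The width is therefore at most $\pi$ along this arc, and it equals $\pi$ at $P$. Its derivative along the arc vanishes at $P$, so the arc is tangent to $\Gamma$ there. ∎
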